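# Sharp bounds on the cost of simple rules in compound decision problems

Claude

*Autonomous unpublished manuscript*

## Abstract

How much does an oracle that knows the parameters of a compound decision problem lose by using a simple (coordinatewise) rule instead of the best permutation-invariant rule? We prove, with no assumptions on the component distributions, that the total Kullback–Leibler divergence between the posteriors of the two oracles is at most an absolute constant times $\tau$, the $\chi^2$-information of a single observation. The gap in total risk is therefore $O(\sqrt{n\tau})$ for every bounded loss and $O(\tau)$ for bounded squared loss. Both orders are optimal. In every one-parameter exponential family, the squared-error gap is at most an absolute constant times the squared range of the natural parameters. For normal means in $[-h,h]$, the worst-case gap has exact order
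$$\min\{h^4,\ h^2,\ h\sqrt{\log(2+n/h)},\ n\}$$
for all $n$ and $h$. For $s$-sparse means of arbitrary size it is $O(s+\log n)$.

## 1. Introduction

### 1.1 The problem

We observe $n\ge2$ independent variables with densities $f_j=f_{\theta_j}$ with respect to a measure $\nu$. We make one decision for each and add the losses. A rule is *simple* if it applies the same function to each observation. It is *permutation invariant* if permuting the observations permutes the decisions in the same way. Let $r^S$ and $r^{PI}$ be the infima of the total risk at $\theta$ over these two classes, and put
$$\operatorname{Gap}=r^S-r^{PI}\ge0 .$$

Empirical Bayes guarantees are usually proved relative to $r^S$. But empirical Bayes procedures are not simple, and their natural benchmark is $r^{PI}$. For every procedure, the two regrets differ by exactly $\operatorname{Gap}$.

Both oracles are Bayes rules in the following *permutation model* [5, Proposition 1.1]. Let $J$ be a uniform permutation of $[n]$. Given $J$, let $Y_i\sim f_{J_i}$ independently. Put
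$$F=\sum_jf_j,\qquad d\mu=F\,d\nu,\qquad q_j=f_j/F,\qquad P_{ij}=\mathbb P(J_i=j\mid Y_1,\dots,Y_n).$$
The risk of a permutation-invariant rule equals its Bayes risk in this model. The simple oracle takes the Bayes action under $q(Y_i)=(q_j(Y_i))_j$. The permutation-invariant oracle takes the Bayes action under $P_i=(P_{ij})_j$. For squared loss, orthogonality gives
$$\operatorname{Gap}=\sum_i\mathbb E\Big\|\sum_j\theta_j\big(P_{ij}-q_j(Y_i)\big)\Big\|^2. \tag{1}$$

### 1.2 Previous results

For general losses, Hannan and Robbins [9] proved $\operatorname{Gap}=o(n)$ in a two-state problem. Hannan and Huang [8] obtained $O(\sqrt n)$ for finitely many states, with constants that blow up when two distributions become nearly singular. Mashayekhi [11] obtained $o(n)$ for norm-compact families of mutually absolutely continuous distributions.

For squared loss and bounded parameters, Greenshtein and Ritov [5] proved $\operatorname{Gap}=O(1)$ under several conditions on likelihood ratios. Han and Niles-Weed [6] required only a finite $\chi^2$-diameter, with a constant exponential in the $\chi^2$-capacity. They refined their underlying divergence bounds in [7].

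The best bounds we know for growing parameter sets are those of Liang and Han [10], for the normal and Poisson models. For normal means in $[-h,h]$ they prove
$$\operatorname{Gap}=O\big(h^4\wedge h\log^{3/2}n\big).$$

### 1.3 New results

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. Define
$$D=\sum_{i=1}^n\mathbb E\,\mathrm{KL}\big(P_i\,\|\,q(Y_i)\big)=\sum_{i=1}^n I(J_i;Y_{-i}\mid Y_i),$$
$$\tau=\frac1n\sum_j\chi^2(f_j\,\|\,F/n)=\int\sum_jq_j^2\,d\mu-1 .$$
Thus $\tau$ is the $\chi^2$-information between one parameter, drawn from the empirical distribution, and one observation.

**Theorem 1.** For all $n\ge2$ and all probability densities $f_1,\dots,f_n$ on any space,
$$D\le C\tau .$$
Consequently:

- **(a)** For any action space and any loss with values in $[0,1]$, $\operatorname{Gap}\le C\sqrt{n\tau}$.
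- **(b)** For squared loss in a Hilbert space, $\operatorname{Gap}\le C\tau\max_{j,k}\|\theta_j-\theta_k\|^2$.

Section 3 shows that none of these three orders can be improved. No overlap, absolute continuity or spectral gap is assumed. The condition $\tau=O(1)$ is exactly the first inequality of assumption (G2) in [5], so the other likelihood-ratio conditions of that theorem are unnecessary.

The inequality $1+\tau\le\int\max_jf_j\,d\nu$ makes the theorem easy to apply.

- With $m$ distinct distributions, $\tau\le m-1$. The gap for losses in $[0,1]$ is at most $C\sqrt{mn}$, whatever the distributions are.
- If the family is covered by $N(\varepsilon)$ total-variation balls of radius $\varepsilon$, then $1+\tau\le N(\varepsilon)+n\varepsilon$. For bounded losses, the gap is therefore uniformly $o(n)$ on every totally bounded family.
- For $N(\theta,I_d)$ with $\theta\in[-h,h]^d$, we have $1+\tau\le(1+h\sqrt{2/\pi})^d$.

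In one dimension, a second argument removes the factor $\tau$ from (b).

**Theorem 2.** Let $f_\theta(y)=e^{\theta y-b(\theta)}$ be any exponential family on $\mathbb R$, with arbitrary base measure. For estimating $\theta$ under squared loss,
$$\operatorname{Gap}\le C\,(\max_j\theta_j-\min_j\theta_j)^2 .$$

**Theorem 3.** Let $f_\theta$ be the $N(\theta,1)$ density and use squared loss.

- **(a)** For all $n\ge2$ and $h>0$,
$$\sup_{\theta\in[-h,h]^n}\operatorname{Gap}\ \asymp\ \min\big\{h^4,\ h^2,\ h\sqrt{\log(2+n/h)},\ n\big\}.$$
- **(b)** For every $\theta\in\mathbb R^n$ and every $h\ge0$,
$$\operatorname{Gap}\le C\big(h\sqrt{\log n}+\log n+\#\{j:|\theta_j|>h\}\big).$$
- **(c)** For $2\le s\le n$, the supremum of $\operatorname{Gap}$ over vectors with at most $s$ nonzero entries lies between $cs$ and $C(s+\log n)$.

Sparse estimation was the stated motivation of [5]. The minimax risk over $s$-sparse vectors is asymptotic to $2s\log(n/s)$ when $s\to\infty$ and $s/n\to0$ [3]. By (c), the gap is negligible on this scale throughout that regime, with no restriction on the nonzero means.

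## 2. Proof of Theorem 1

For $B\subset[n]$ with $|B|=r$, draw one observation from each $f_j$, $j\in B$, and order them at random. Their density with respect to $(\mu/n)^{\otimes r}$ is
$$L_B(y_1,\dots,y_r)=\frac{n^r}{r!}\operatorname{per}\big(q_j(y_i)\big)_{i\le r,\ j\in B}.$$
Let $B_r=\{J_1,\dots,J_r\}$, and set
$$\Phi_r=\mathbb E\log L_{B_r}(Y_1,\dots,Y_r),\qquad \Phi_0=0 .$$
Each $\Phi_r$ is an average of finite Kullback–Leibler divergences.

We will see that $D=n(\Phi_{n-1}-\Phi_n)$. The difficulty is that $\Phi_n$ is not bounded in terms of $\tau$: it can grow like $\log n$ with only two distinct distributions. We first replace the one-step difference by a comparison with a random half of the sample. We then show that the large parts of the two terms are given by the same determinant, and so cancel.

### 2.1 Reduction to a random half

**Lemma 4.** If $M\sim\operatorname{Bin}(n,1/2)$, then $D\le4\tau+10(\mathbb E\Phi_M-\Phi_n)$.

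The entropy comparison in the proof is in the spirit of Radhakrishnan [12] and Anari and Rezaei [1].

*Proof.* Write $Y=(Y_1,\dots,Y_n)$ and
$$H_r=H(J_1\mid Y,B_r)=H(J_1\mid Y_1,\dots,Y_r,B_r).$$
Bayes' formula gives
$$\mathbb P(J_1=j\mid Y_1,\dots,Y_r,\ B_r=B)=\frac{n\,q_j(Y_1)\,L_{B\setminus j}(Y_2,\dots,Y_r)}{r\,L_B(Y_1,\dots,Y_r)} .$$
Taking expected logarithms,
$$\Phi_{r-1}-\Phi_r=H(J_1\mid Y_1)-H_r+\log\frac rn=\frac Dn+H_n-H_r+\log\frac rn. \tag{2}$$

Let $P_1(B)=\sum_{j\in B}P_{1j}$. Apply Gibbs' inequality to the probability vector $(P_{1j}/P_1(B_r))_{j\in B_r}$, and then Jensen's inequality:
$$H_r\le H_n+\log\mathbb E P_1(B_r).$$
Put $p=\mathbb EP_{1,J_1}=\mathbb E\|P_1\|_2^2$. By symmetry, $\mathbb EP_{1,J_i}=(1-p)/(n-1)$ for $i\ge2$. Hence
$$\mathbb EP_1(B_r)=p+\frac{(r-1)(1-p)}{n-1}=\frac rn\Big(1+\frac{(n-r)(np-1)}{r(n-1)}\Big).$$

For probability vectors, Pinsker's inequality gives $\|P-Q\|_2^2\le2\,\mathrm{TV}(P,Q)^2\le\mathrm{KL}(P\|Q)$. Since $\mathbb E[P_1\mid Y_1]=q(Y_1)$,
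$$np-1=\tau+n\,\mathbb E\|P_1-q(Y_1)\|_2^2\le\tau+D .$$
Substituting in (2),
$$\Phi_{r-1}-\Phi_r\ge\frac Dn-(\tau+D)\frac{n-r}{r(n-1)}. \tag{3}$$

Multiply (3) by $\mathbb P(M<r)$ and sum over $1\le r\le n$. The left side becomes $\mathbb E\Phi_M-\Phi_n$, and the weights sum to $n/2$. The sum $S_n=\sum_{r\le n}\mathbb P(M<r)/r$ satisfies
$$S_n-S_{n-1}=\frac1n-\frac12\,\mathbb E\frac1{1+\operatorname{Bin}(n-1,1/2)}=\frac{2^{-n}}n,$$
so $S_n\le\log2$. The coefficient of $\tau+D$ is therefore
$$\frac n{n-1}\Big(S_n-\frac12\Big)\le2\log2-1<\frac25 .$$
Thus $\mathbb E\Phi_M-\Phi_n\ge D/2-\frac25(\tau+D)$. ∎

### 2.2 The overlap matrix

Following [6], let $A_{jj'}=\int q_jq_{j'}\,d\mu$. This matrix is positive semidefinite and doubly stochastic, with trace $T:=1+\tau$. Let $1=\lambda_1\ge\dots\ge\lambda_n\ge0$ be its eigenvalues. Choose real orthonormal eigenvectors $u_l$ with $u_1\equiv n^{-1/2}$.

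Let $\xi_l$ be independent complex Gaussians with density $\pi^{-1}e^{-|\xi|^2}$, and put $z=\sum_l\sqrt{\lambda_l}\,\xi_lu_l$. Write $A_B$ for the principal submatrix indexed by $B$. Expanding the square and using Wick's formula gives, as in [6],
$$\int L_B^2\,d(\mu/n)^{\otimes r}=\frac{n^r}{r!}\operatorname{per}A_B=\frac{n^r}{r!}\,\mathbb E\prod_{j\in B}|z_j|^2 .$$
By Jensen's inequality,
$$e^{\Phi_r}\le\frac{n^r}{r!}\binom nr^{-1}\sum_{|B|=r}\mathbb E\prod_{j\in B}|z_j|^2. \tag{4}$$

This already settles the case $\tau\le1/2$. Maclaurin's inequality and $\mathbb E|\xi_l|^{2a}=a!$ give
$$e^{\Phi_r}\le\frac{\mathbb E\|z\|^{2r}}{r!}=\sum_{a_1+\dots+a_n=r}\prod_l\lambda_l^{a_l}\le\prod_{l\ge2}\frac1{1-\lambda_l}\le e^{2\tau}.$$
Since $\Phi_n\ge0$, Lemma 4 yields $D\le24\tau$. It remains to prove
$$\mathbb E\Phi_M-\Phi_n\le CT. \tag{5}$$

Let $k$ be the number of eigenvalues exceeding $1/2$, so $1\le k\le2T$. Put $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ and define $v(y)\in\mathbb R^k$ by
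$$v_l(y)=\lambda_l^{-1/2}\sum_ju_l(j)q_j(y).$$
Then $v_1\equiv n^{-1/2}$, so $v$ never vanishes. Direct calculation gives
$$\int vv^\top d\mu=I,\qquad\int v_lf_j\,d\nu=\sqrt{\lambda_l}\,u_l(j),\qquad\sum_j\operatorname{Cov}_{f_j}(v)=I-\Lambda. \tag{6}$$
Define the positive definite matrices
$$\Gamma_0=\int\min(1,|v|^2)\,vv^\top d\mu,\qquad\Gamma=I-\Lambda+\Gamma_0 .$$
Inequality (5) follows at once from the next proposition.

**Proposition 5.** With $\Psi=-\frac12\log(n\det\Gamma)$,
$$\Phi_n\ge\Psi-CT\qquad\text{and}\qquad\mathbb E\Phi_M\le\Psi+CT .$$

### 2.3 Two integral estimates

**Lemma 6.** For $\alpha>0$ and $\rho\ge0$,
$$\int_{\mathbb R^k}\exp\Big(-\tfrac12t^\top\Gamma_0t-\int\big(1-\cos(t\cdot v)\big)d\mu\Big)dt\le C^k, \tag{7}$$
$$\int_{\mathbb C^k}\exp\Big(-\alpha\,\xi^*\Gamma\xi-\alpha\int\big(|\xi\cdot v|-\rho\big)^2d\mu\Big)d\xi\le\frac{(C/\alpha)^k}{\sqrt{\det\Gamma}}. \tag{8}$$

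The square root in (8) is the key point. The complex Gaussian factor alone would give $1/\det\Gamma$, and the cancellation would fail.

*Proof.* We use volume sampling (compare [2]). Draw $X_1,\dots,X_k$ with density $\det(v(x_1),\dots,v(x_k))^2/k!$ with respect to $\mu^{\otimes k}$. Expanding the determinants and using $\int vv^\top d\mu=I$ shows that this is a probability density and that each $X_l$ has law $|v|^2\mu/k$. With $\sigma_l=|v(X_l)|$, every $\phi\ge0$ therefore satisfies
$$\int\phi\,d\mu=\mathbb E\sum_l\frac{\phi(X_l)}{\sigma_l^2},\qquad\text{so}\qquad e^{-\int\phi\,d\mu}\le\mathbb E\exp\Big(-\sum_l\frac{\phi(X_l)}{\sigma_l^2}\Big). \tag{9}$$
Let $U$ be the matrix with rows $v(X_l)/\sigma_l$. It is almost surely invertible, and
$$\mathbb E(\det U)^{-2}\le\frac1{k!}\Big(\int|v|^2d\mu\Big)^k=\frac{k^k}{k!}\le e^k. \tag{10}$$

*Proof of (7).* Apply (9) to the whole exponent and substitute $s=Ut$. The integral is at most $\mathbb E\big[|\det U|^{-1}\prod_l\kappa(\sigma_l)\big]$, where
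$$\kappa(\sigma)=\int_{\mathbb R}\exp\Big(-\frac{1-\cos\sigma s}{\sigma^2}-\frac{\min(1,\sigma^2)s^2}2\Big)ds .$$
If $\sigma\ge1$, then $\kappa(\sigma)\le\sqrt{2\pi}$. If $\sigma<1$, substitute $x=\sigma s$, split into periods, and use $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$:
$$\kappa(\sigma)\le\Big(\sum_{m\in\mathbb Z}\ \sup_{|x-2\pi m|\le\pi}e^{-x^2/2}\Big)\,\frac1\sigma\int e^{-2x^2/(\pi\sigma)^2}dx\le C .$$
Now (10) gives (7).

*Proof of (8).* We first show that for $d>0$, $R\ge0$ and $b\in\mathbb C$,
$$\int_{\mathbb C}e^{-\alpha d|s-b|^2-\alpha(|s|-R)^2}ds\le\frac C{\alpha\sqrt d}. \tag{11}$$
The part of any circle inside a disc of radius $x$ has length at most $2\pi x$, because it lies on the boundary of a convex subset of that disc. So the arc-length integral of $e^{-\alpha d|s-b|^2}$ over any circle is at most
$$\int_0^\infty2\pi x\cdot2\alpha d\,x\,e^{-\alpha dx^2}dx=\frac C{\sqrt{\alpha d}}.$$
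Integrating over the radius $|s|$ proves (11).

Apply (9) to the second term of the exponent in (8) and substitute $s=U\xi$. The Jacobian is $|\det U|^{-2}$, and the sum in (9) becomes $\alpha\sum_l(|s_l|-\rho/\sigma_l)^2$. Completing squares gives
$$\xi^*\Gamma\xi=\sum_ld_l|s_l-b_l|^2,\qquad\prod_ld_l=\frac{\det\Gamma}{(\det U)^2},$$
where $b_l$ is a linear function of $s_1,\dots,s_{l-1}$. Integrate $s_k,\dots,s_1$ in this order using (11). The result is at most
$$(C/\alpha)^k(\det\Gamma)^{-1/2}\,\mathbb E|\det U|^{-1},$$
and (10) finishes the proof. ∎

### 2.4 The lower bound in Proposition 5

Let $W=\sum_iv(Y_i)$ and $w=\mathbb EW$. By (6), $\operatorname{Cov}W=I-\Lambda\preceq\Gamma$. Put
$$\varphi(W)=\exp\big(-\tfrac12(W-w)^\top\Gamma^{-1}(W-w)\big).$$
Then $\mathbb E\log\varphi(W)\ge-k/2$. The Donsker–Varadhan inequality gives
$$\Phi_n\ge-k/2-\log\mathbb E_{\rm iid}\,\varphi(W),$$
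where $\mathbb E_{\rm iid}$ refers to $(\mu/n)^{\otimes n}$.

An i.i.d. sample is a Poisson process of intensity $\mu$ conditioned to have $n$ points. That event has probability at least $1/(e\sqrt n)$. Under the Poisson process,
$$|\mathbb Ee^{\mathrm it\cdot W}|=\exp\Big(-\int(1-\cos(t\cdot v))\,d\mu\Big).$$
Also, $\varphi(W)$ is the average of $e^{\mathrm it\cdot(W-w)}$ over $t\sim N(0,\Gamma^{-1})$. Since $\Gamma\succeq\Gamma_0$, (7) yields
$$\mathbb E_{\rm iid}\,\varphi(W)\le e\sqrt n\;C^k\sqrt{\det\Gamma}.$$
Hence $\Phi_n\ge\Psi-CT$. ∎

### 2.5 The upper bound in Proposition 5

Expanding the product and using (4),
$$\mathbb E\prod_j\big(\tfrac12+|z_j|^2\big)\ge\mathbb E\Big[\frac{M!}{(n/2)^M}e^{\Phi_M}\Big].$$
Every point probability of the Poisson law with mean $n/2$ is at most $C/\sqrt n$. Thus $m!/(n/2)^m\ge c\sqrt n\,e^{-n/2}$ for all $m$, and
$$\exp(\mathbb E\Phi_M)\le\frac C{\sqrt n}\,e^{n/2}\,\mathbb E\prod_j\big(\tfrac12+|z_j|^2\big). \tag{12}$$

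Set $\rho=2^{-1/2}$. For $x\ge0$ and $y=(\frac12+x^2)^{1/2}$ we have
$$y^2\le e^{2(y-1)}=e^{y^2-1-(y-1)^2},\qquad|y-1|=|x-\rho|\,\frac{x+\rho}{y+1}\ge\frac\rho{1+\rho}|x-\rho|,$$
where the last step uses $y\le x+\rho$. Therefore $\frac12+x^2\le\exp\big(x^2-\frac12-\frac18(x-\rho)^2\big)$, and
$$e^{n/2}\,\mathbb E\prod_j\big(\tfrac12+|z_j|^2\big)\le\mathbb E\exp\Big(\|z\|^2-\tfrac18\sum_j(|z_j|-\rho)^2\Big). \tag{13}$$

Write $z=z'+z''$, where $z'$ contains the terms $l\le k$. The two parts are independent and orthogonal, and
$$(|z_j|-\rho)^2\ge\tfrac12(|z_j'|-\rho)^2-|z_j''|^2 .$$
Since $\lambda_l\le1/2$ for $l>k$,
$$\mathbb Ee^{\frac98\|z''\|^2}=\prod_{l>k}\big(1-\tfrac98\lambda_l\big)^{-1}\le e^{CT}.$$
With $\xi=(\xi_1,\dots,\xi_k)$, the right side of (13) is thus at most
$$e^{CT}\int_{\mathbb C^k}e^{-\mathcal E(\xi)/16}\,d\xi,\qquad\mathcal E(\xi)=\xi^*(I-\Lambda)\xi+\sum_j(|z'_j|-\rho)^2. \tag{14}$$

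By (6), $z'_j=\int(\xi\cdot v)f_j\,d\nu$ and $\sum_j\int|\xi\cdot v-z'_j|^2f_j\,d\nu=\xi^*(I-\Lambda)\xi$. It follows that
$$\mathcal R(\xi):=\int(|\xi\cdot v|-\rho)^2d\mu\le2\mathcal E(\xi),$$
$$\xi^*\Gamma_0\xi\le2\mathcal R(\xi)+2\rho^2\int|v|^2d\mu\le4\mathcal E(\xi)+k .$$
So $\xi^*\Gamma\xi+\mathcal R(\xi)\le7\mathcal E(\xi)+k$. By (8) with $\alpha=1/112$, the quantity (14) is at most $e^{CT}(\det\Gamma)^{-1/2}$. Together with (12), this gives $\mathbb E\Phi_M\le\Psi+CT$. ∎

### 2.6 Conclusion

For $\tau>1/2$ we have $T\le3\tau$, so Lemma 4 and Proposition 5 give $D\le C\tau$.

For a loss in $[0,1]$, the optimal posterior losses under $P_i$ and $q(Y_i)$ differ by at most their total-variation distance. The Pinsker and Cauchy–Schwarz inequalities give $\operatorname{Gap}\le\sqrt{nD/2}$, which is (a).

The norm in (1) is at most $\max_{j,j'}\|\theta_j-\theta_{j'}\|\cdot\mathrm{TV}(P_i,q(Y_i))$. Pinsker's inequality now gives (b). ∎

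## 3. Sharpness of Theorem 1

The bound $D\le C\tau$ is asymptotically attained, up to the constant, in every connected finite-state problem.

**Proposition 7.** Fix $m$ distributions whose graph of non-singular pairs is connected. Repeat the $a$th distribution $n\alpha_a$ times, where the proportions $\alpha_a>0$ are fixed rationals. Then $\tau$ does not depend on $n$, and $\liminf_{n\to\infty}D\ge\tau/2$.

*Proof.* Let $E_i\in\mathbb R^m$ be the indicator vector of the state of $J_i$. Put $p(Y_i)=\mathbb E[E_i\mid Y_i]$ and $\Sigma=\mathbb E\operatorname{Cov}(E_i\mid Y_i)$. Then $1+\tau=\sum_a\mathbb Ep_a(Y_1)^2/\alpha_a$. By connectedness, $\Sigma$ has rank $m-1$.

The vector $S=n^{-1/2}\sum_i(E_i-p(Y_i))$ is a function of $Y$, because $\sum_iE_i=n\alpha$. Given state $a$, the mean of a summand is the $a$th column of $\Sigma$ divided by $\alpha_a$. The central limit theorem, applied with the labels fixed, gives
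$$S\Rightarrow N(0,V),\qquad V=\Sigma-\Sigma\operatorname{diag}(\alpha)^{-1}\Sigma .$$

Apply the Donsker–Varadhan inequality to each $P_i$, with test function $x\cdot(E_i-p(Y_i))/\sqrt n$. Taylor expansion and the law of large numbers give, uniformly for bounded $x$,
$$\sum_i\mathrm{KL}(P_i\|q(Y_i))\ge x\cdot S-\tfrac12x^\top\Sigma x+o_P(1).$$
Take $x=\Sigma^+S$, which is tight; here $\Sigma^+$ is the pseudoinverse. By Fatou's lemma,
$$\liminf D\ge\tfrac12\operatorname{tr}(\Sigma^+V)=\tfrac12\Big(m-1-\sum_a\Sigma_{aa}/\alpha_a\Big)=\tau/2 .\qquad∎$$

For the risk bounds, take $b$ blocks, each containing $m$ zeros and $m$ ones, so $n=2mb$. An observation always reveals its block, and it reveals its bit with probability $1/2$. Then $\tau=3b/2-1$.

The permutation-invariant oracle can deduce the numbers $N_0,N_1$ of hidden zeros and ones in a block. These are independent $\operatorname{Bin}(m,1/2)$ variables. For guessing the bits under $0$–$1$ loss,
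$$\operatorname{Gap}=\tfrac b2\,\mathbb E|N_0-N_1|\asymp\sqrt{n\tau}.$$
For estimating them under squared loss, with $0/0=0$,
$$\operatorname{Gap}=b\,\mathbb E\frac{(N_0-N_1)^2}{4(N_0+N_1)}\ge\frac b{16}\ge\frac\tau{24}.$$

## 4. Localization and the proof of Theorem 2

For a real function $g(j,y)$ and a measurable set $I$, define
$$G(g;I)=\sum_i\mathbb E\Big[\mathbf 1\{Y_i\in I\}\Big(\sum_j\big(P_{ij}-q_j(Y_i)\big)g(j,Y_i)\Big)^2\Big].$$
Write $G(g)$ when $I$ is the whole space. Then $\sqrt G$ is a seminorm, and it is unchanged by adding a function of $y$ alone. A difference of nested conditional expectations is an orthogonal projection, so
$$G(g)\le\sum_i\mathbb E\,g(J_i,Y_i)^2. \tag{15}$$
By (1), the squared-error gap is $G(g)$ for $g(j,y)=\theta_j$.

### 4.1 One window

The next bound does not depend on how many observations fall in $I$.

**Lemma 8.** Let $p_j=\int_If_j\,d\nu>0$, $N=\sum_jp_j$ and $w_j=p_j/N$. Put
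$$\ell_j(y)=q_j(y)/w_j,\qquad e_j(y)=g(j,y)-\sum_kq_k(y)g(k,y).$$
Suppose that $K_j^{-1}\le\ell_j\le K_j$ and $|e_j|\le\sigma K_j$ on $I$. Then
$$G(g;I)\le C\sigma^2\sum_jw_jK_j^{10}.$$

*Proof.* Let $\mu_I=\mu|_I/N$. The function $\ell_j$ is the $\mu_I$-density of an observation from $f_j$ conditioned to lie in $I$. The set $B=\{J_i:Y_i\in I\}$ contains each $j$ independently with probability $p_j$.

Given $B$ and the set of indices $i$ with $Y_i\in I$, those observations follow the permutation model for $(\ell_j)_{j\in B}$, independently of the others. By Jensen's inequality, revealing $B$ can only increase the second moment of the posterior mean of $e_{J_i}(Y_i)\mathbf 1\{Y_i\in I\}$. Orthogonality in the smaller model then gives
$$G(g;I)\le\mathbb EG_1+\mathbb EG_2,\qquad G_1=\int\frac{X^2}Z\,d\mu_I .$$
Here $X=\sum_{j\in B}\ell_je_j$, $Z=\sum_{j\in B}\ell_j$, and $G_2$ is the quantity $G(e)$ in the smaller model. Both terms are zero if $B$ is empty.

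*The term $G_1$.* Fix $y\in I$. Then $\mathbb EX=0$, $\mathbb EZ=N$, and
$$\operatorname{Var}X\le N\sigma^2\sum_jw_jK_j^4,\qquad\operatorname{Var}Z\le N\sum_jw_jK_j^2 .$$
On $\{Z\ge N/2\}$, use $X^2/Z\le2X^2/N$. On the complement, use $X^2/Z\le\sum_{j\in B}\ell_je_j^2$. This last sum increases with $B$, while $\mathbf 1\{Z<N/2\}$ decreases. By Harris's correlation inequality and Chebyshev's inequality,
$$\mathbb E\frac{X^2}Z\le2\sigma^2\sum_jw_jK_j^4+4\sigma^2\Big(\sum_jw_jK_j^3\Big)\Big(\sum_jw_jK_j^2\Big)\le6\sigma^2\sum_jw_jK_j^{10}.$$

*The term $G_2$.* Fix $B$ and put $b=|B|$. Let $F_j$ be the density of the randomly ordered observations with labels in $B\setminus j$. With $Q_j=\ell_j/Z$, the two posterior means of $e$ differ by
$$\frac{\sum_{j,k\in B}Q_jQ_k(e_j-e_k)(F_j-F_k)}{2\sum_{j\in B}Q_jF_j}.$$
Factor $F_j-F_k$ as a difference of squares and apply Cauchy–Schwarz. Integrating against $b$ times the joint density, namely $\sum_{j\in B}\ell_jF_j$, gives
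$$G_2\le\int\frac1Z\sum_{j,k\in B}\ell_j\ell_k(e_j-e_k)^2\,\mathsf H^2(F_j,F_k)\,d\mu_I, \tag{16}$$
where $\mathsf H^2(F_j,F_k)=\int(\sqrt{F_j}-\sqrt{F_k})^2$.

To bound this distance we use the replacement argument of [5]. Let $V_l\sim\ell_l$, $l\in B\setminus j$, be independent. Random reordering turns their law into $F_j$. It turns the law with likelihood ratio
$$\frac1b\Big(1+\sum_{l\in B\setminus j}\frac{\ell_j}{\ell_l}(V_l)\Big)$$
into $\bar F=b^{-1}\sum_{l\in B}F_l$. Write $\langle\cdot\rangle$ for an average over $B$. The variance of this likelihood ratio is at most $K_j\langle K\rangle/b$. By data processing and $\mathsf H^2\le\chi^2$, the same bound holds for $\mathsf H^2(F_j,\bar F)$. Hence
$$\mathsf H^2(F_j,F_k)\le4K_jK_k\langle K\rangle/b .$$

Also $Z\ge b/\langle K\rangle$ and $(e_j-e_k)^2\le4\sigma^2K_j^2K_k^2$. Thus (16) gives
$$G_2\le16\sigma^2\langle K\rangle^2\langle K^4\rangle^2\le16\sigma^2\langle K^{10}\rangle .$$
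Finally,
$$\mathbb E\frac{\mathbf 1\{j\in B\}}{|B|}=p_j\int_0^1\prod_{l\ne j}(1-p_lx)\,dx\le p_j\min\Big(1,\frac1{N-p_j}\Big)\le2w_j .$$
So $\mathbb EG_2\le32\sigma^2\sum_jw_jK_j^{10}$. ∎

### 4.2 Choosing the windows

**Proposition 9.** In the setting of Theorem 2, suppose the $\theta_j$ lie in an interval of length $h$. Suppose also that
$$|g(j,y)-g(k,y)|\le\min(|\theta_j-\theta_k|,t)\quad\text{for all }j,k,y.$$
Then $G(g)\le Cht$.

Theorem 2 is the case $g(j,y)=\theta_j$, $t=h$.

*Proof.* We may assume the $\theta_j$ are not all equal. On all of $\mathbb R$ define
$$\psi(y)=\log\sum_je^{\theta_jy-b(\theta_j)},\qquad q_j(y)=e^{\theta_jy-b(\theta_j)-\psi(y)} .$$
The function $\psi'=\sum_j\theta_jq_j$ is strictly increasing, with total increase at most $h$. Call a half-open dyadic interval with midpoint $y_0$ and length $\delta$ *good* if
$$\delta\big(\psi'(y_0+11\delta)-\psi'(y_0-11\delta)\big)\le1,$$
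and *bad* otherwise.

We claim that a good interval $I$ satisfies
$$G(g;I)\le C\min(t^2,\delta^{-2}). \tag{17}$$
This is trivial if $\nu(I)=0$. Otherwise put $x_j=\delta(\theta_j-\psi'(y_0))$ and $K_j=e^{1+|x_j|}$. For $|u|\le11$,
$$q_j(y_0+u\delta)=q_j(y_0)e^{ux_j-\beta(u)},$$
where $\beta(u)=\psi(y_0+u\delta)-\psi(y_0)-u\delta\psi'(y_0)$ lies in $[0,|u|]$. Summing over $j$ at $u=\pm11$ gives
$$\sum_jq_j(y_0)K_j^{11}\le2e^{22}.$$

For $y\in I$, the ratio $q_j(y)/q_j(y_0)$ lies in $[K_j^{-1/2},K_j^{1/2}]$. So does $w_j/q_j(y_0)$, because $w_j$ is an average of $q_j$ over $I$. Thus $K_j^{-1}\le\ell_j\le K_j$ and $\sum_jw_jK_j^{10}\le C$. Moreover,
$$|e_j(y)|\le\min\Big(t,\ \delta^{-1}\Big(|x_j|+\sum_kq_k(y)|x_k|\Big)\Big)\le C\min(t,\delta^{-1})K_j .$$
Lemma 8 gives (17).

Every dyadic interval of length at most $1/h$ is good. All sufficiently long dyadic intervals containing a given point are bad. Hence the maximal good dyadic intervals partition $\mathbb R$.

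At a fixed length $\delta$, the enlarged intervals $[y_0-11\delta,y_0+11\delta]$ have bounded overlap. For a bad interval, $\psi'$ increases by more than $1/\delta$ on the enlargement. So there are at most $Ch\delta$ bad intervals of length $\delta$. Each maximal good interval has a bad parent, so there are also at most $Ch\delta$ maximal good intervals of length $\delta$. Therefore
$$G(g)\le C\sum_{\delta\in2^{\mathbb Z}}h\delta\min(t^2,\delta^{-2})\le Cht .\qquad∎$$

## 5. Proof of Theorem 3

In this section $Z$ is standard normal, and $[x]_t$ denotes $x$ clipped to $[-t,t]$.

### 5.1 Upper bounds

**Part (a).** The rule $\hat\theta_i=Y_i$ gives $\operatorname{Gap}\le n$. Theorem 2 gives $Ch^2$. Convexity of $\chi^2$ gives $\tau\le e^{4h^2}-1$, so Theorem 1(b) gives $Ch^4$ for $h\le1$.

For the remaining bound, split $\theta_j-y$ into $[\theta_j-y]_t$ and a remainder. By Proposition 9 and (15),
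$$\operatorname{Gap}\le Cht+2n\,\mathbb E(|Z|-t)_+^2\le Cht+2ne^{-t^2/2}.$$
Take $t^2=2\log(2+n/h)$.

**Part (b).** We may assume some $|\theta_j|\le h$, since otherwise the bound $n$ suffices. Put $t=\sqrt{2\log n}$, $R=\lceil h+t\rceil$ and
$$g(j,y)=[\theta_j-y]_t\,\mathbf 1\{-R\le y<R\}.$$
By (15), the remainder $\theta_j-y-g(j,y)$ has $G$-value at most
$$\#\{j:|\theta_j|>h\}+n\,\mathbb E\big[Z^2\mathbf 1\{|Z|\ge t\}\big]\le\#\{j:|\theta_j|>h\}+Ct .$$

Since $q_j(y)\propto e^{-(\theta_j-y)^2/2}$ has entropy at most $\log n$,
$$\sum_jq_j(y)(\theta_j-y)^2\le\min_j(\theta_j-y)^2+2\log n .$$
Hence $|\psi'|\le CR$ on $[-R-11,R+11]$.

Split $[-R,R)$ into unit intervals, and bisect bad intervals until all are good. There are at most $2R$ resulting intervals of length $1$. For $\delta<1$, the count in Proposition 9 gives at most $CR\delta$ of length $\delta$. By (17), $G(g)\le CRt$. This proves (b). Taking $h=0$ gives the upper bound in (c).

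### 5.2 A two-point lower bound

**Lemma 10.** Let $N\ge2$ and $0<a\le\sqrt{\log N}$. Suppose $n_0=\lfloor N/2\rfloor$ means equal $-a$ and $n_1=\lceil N/2\rceil$ means equal $a$. Then $\operatorname{Gap}\ge c\min(a^4,a^2)$.

*Proof.* Let $E_i=\mathbf 1\{\theta_{J_i}=a\}$, $p_i=\mathbb E[E_i\mid Y_i]$, $\varepsilon_i=E_i-p_i$ and $V_i=p_i(1-p_i)$. Put
$$\sigma^2=\sum_i\mathbb EV_i,\qquad\eta=\sum_i\mathbb EV_i^2,\qquad\lambda=1-\sigma^2\Big(\frac1{n_0}+\frac1{n_1}\Big).$$
The variable $X=\sum_i\varepsilon_i=n_1-\sum_ip_i$ has mean zero and is a function of $Y$.

Moments of symmetric sums can be computed with the labels fixed, and then the summands are independent. For a coordinate with mean $a$, the expectations of $\varepsilon_i$ and $\varepsilon_iV_i$ are $\sigma^2/n_1$ and $\eta/n_1$. For a coordinate with mean $-a$, they are $-\sigma^2/n_0$ and $-\eta/n_0$. Also $\sum_i\mathbb E\varepsilon_i^2=\sigma^2$ and $\sum_i\mathbb E\varepsilon_i^2V_i=\eta$. It follows that
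$$\mathbb EX^2=\sigma^2\lambda,\qquad\mathbb E\sum_i\varepsilon_iV_iX=\eta\lambda .$$
Separating the $i$th centered summand of $X$ gives $\mathbb E[V_i^2X^2]\le\mathbb EV_i^2\,\mathbb EX^2+\operatorname{Var}\varepsilon_i$. Hence
$$\mathbb E\sum_i(V_iX)^2\le(\eta+1)\sigma^2\lambda .$$

Return to the permutation model. Each $V_iX$ is a function of $Y$, so Cauchy–Schwarz gives
$$\operatorname{Gap}=4a^2\sum_i\mathbb E\big(\mathbb E[\varepsilon_i\mid Y]\big)^2\ge4a^2\lambda\,\frac{\eta^2}{\sigma^2(\eta+1)}. \tag{18}$$

Here $F(y)\asymp Ne^{-(a^2+y^2)/2}\cosh(ay)$ and $V_i\asymp\cosh^{-2}(aY_i)$. Therefore
$$\eta\asymp\sigma^2\asymp\frac{Ne^{-a^2/2}}{1+a}\ge c .$$
Finally, $\lambda=\operatorname{Var}(p_1)/\operatorname{Var}(E_1)$ is at least the squared correlation of $E_1$ and $Y_1$, which is of order $\min(a^2,1)$. Substitute these estimates in (18). ∎

### 5.3 Separated groups

**Lemma 11.** Let $d\ge1$. Suppose the means form $b$ groups of size at most $N$, with group $l$ within distance $d/4$ of $ld$. Let $\operatorname{Gap}_l$ be the gap for group $l$ alone. Then
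$$\operatorname{Gap}\ge\sum_l\operatorname{Gap}_l-Cb\,d^2N^{3/2}e^{-d^2/64}.$$

*Proof.* A simple rule restricts to a simple rule on each group, so $r^S\ge\sum_lr^S_l$.

Consider the following permutation-invariant rule. If the cell $[ld-d/2,\,ld+d/2)$ contains exactly as many observations as group $l$ has members, apply that group's permutation-invariant oracle to them. Estimate every other mean by its observation. The error in each coordinate is at most $d$ plus the absolute value of its noise.

Let $\Omega_l$ be the event that cell $l$ contains precisely the observations of group $l$. A union bound gives
$$\mathbb P(\Omega_l^c)\le CN\sum_{u\ge1}e^{-(u-3/4)^2d^2/2}\le CNe^{-d^2/32}.$$
On $\Omega_l$, the rule agrees with the group's oracle. By Cauchy–Schwarz, its risk on group $l$ is at most
$$r_l^{PI}+N\sqrt{\mathbb E(|Z|+d)^4}\,\sqrt{\mathbb P(\Omega_l^c)} .$$
Sum over $l$. ∎

### 5.4 Completing the lower bounds

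Let $1\le b\le n/2$ be an integer and put $x=n/b\ge2$. Form $b$ groups of sizes $\lfloor x\rfloor$ or $\lceil x\rceil$. In each, use the configuration of Lemma 10 with $a=\sqrt{\log\lfloor x\rfloor}$. Space their centers by $d=K\sqrt{\log x}$, where $K\ge4$.

Each group has gap at least $c\log x$. The error per group in Lemma 11 is at most $CK^2x^{3/2-K^2/64}\log x$. Fix $K$ to be a sufficiently large absolute constant. After a translation, we obtain
$$\sup_{\theta\in[-h,h]^n}\operatorname{Gap}\ge c\,b\log(n/b)\qquad\text{whenever}\quad Kb\sqrt{\log(n/b)}\le h. \tag{19}$$

If $h\le K\sqrt{\log n}$, apply Lemma 10 directly with $N=n$ and $a=h/K$. This gives the lower bound $c\min(h^4,h^2)$.

Otherwise, let $b$ be the largest integer in $[1,n/2]$ satisfying the condition in (19). If $b=\lfloor n/2\rfloor$, then (19) gives $cn$. If not, maximality gives $h<2Kb\sqrt{\log(n/b)}$. Also $b\le h$, so
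$$n/b\ge\max(2,n/h)\ge\sqrt{2+n/h}.$$
Hence $b\log(n/b)\ge c\,h\sqrt{\log(2+n/h)}$. In every case we obtain a constant multiple of the minimum in (a).

For the lower bound in (c), take $\lfloor s/2\rfloor$ pairs $\{ld-\frac12,\,ld+\frac12\}$ with $l\ge1$, and put the remaining means at zero. Letting $d\to\infty$ in Lemma 11 and using Lemma 10 gives $\sup\operatorname{Gap}\ge cs$. ∎

## References

1. N. Anari and A. Rezaei. A tight analysis of Bethe approximation for permanent. *FOCS*, 2019.
2. A. Deshpande, L. Rademacher, S. Vempala and G. Wang. Matrix approximation and projective clustering via volume sampling. *Theory of Computing* 2 (2006), 225–247.
3. D. Donoho, I. Johnstone, J. Hoch and A. Stern. Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. B* 54 (1992), 41–81.
4. M. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* 28 (1975), 1–47. (The inequality used is $\mathrm{KL}(P\|Q)\ge\mathbb E_P\phi-\log\mathbb E_Qe^\phi$.)
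5. E. Greenshtein and Y. Ritov. Asymptotic efficiency of simple decisions for the compound decision problem. *IMS Lecture Notes–Monograph Series* 57 (2009), 266–275. arXiv:0802.1319.
6. Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
7. Y. Han and J. Niles-Weed. Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836.
8. J. Hannan and J. S. Huang. Equivariant procedures in the compound decision problem with finite state component problem. *Ann. Math. Statist.* 43 (1972), 102–112.
9. J. Hannan and H. Robbins. Asymptotic solutions of the compound decision problem for two completely specified distributions. *Ann. Math. Statist.* 26 (1955), 37–51.
10. Y. Liang and Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
11. M. Mashayekhi. On equivariance and the compound decision problem. *Ann. Statist.* 21 (1993), 736–745.
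12. J. Radhakrishnan. An entropy proof of Bregman's theorem. *J. Combin. Theory Ser. A* 77 (1997), 161–164.
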